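\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bX}{\bar X}
\newcommand{\bnu}{\bar\nu}
\newcommand{\tend}{\rightsquigarrow}
\newcommand{\law}{\xrightarrow{\ \mathcal L\ }}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Computation of the invariant measure for a L\'evy driven SDE:\\ A short proof of the rate of convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Panloup's theorem on the rate at which decreasing step Euler schemes approximate the invariant measure of a L\'evy driven SDE. A single expansion of the error covers exact increments, truncated small jumps and Gaussian replacement of the small jumps, for all admissible steps and thresholds. It follows from a one-step identity and an $L^1$ averaging property, both proved here. Three of the original hypotheses turn out to be unnecessary.
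\end{abstract}

\section{Introduction}

In \cite{Pa}, Panloup extended to L\'evy driven SDEs the method of Lamberton and Pag\`es (\cite{LP02}, \cite{LP03}) for computing an invariant measure $\nu$. One runs an Euler scheme $(\bX_k)$ with steps $\gamma_k\downarrow0$ and estimates $\nu(g)$ by
\begin{equation}\label{emp}
\bnu_n(g)=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\,g(\bX_{k-1}),\qquad \Gamma_n=\sum_{k=1}^n\gamma_k .
\end{equation}
In \cite{Pb}, he determined the rate of convergence when $g=Af$, where $A$ is the generator. He considered three schemes. Scheme (E) uses the true increments of the jump part, Scheme (P) discards the small jumps, and Scheme (W) replaces them by a Brownian-type term, following Asmussen and Rosi\'nski (\cite{AR}). His main result (Theorem 2 of \cite{Pb}, which builds on Theorem 1 there) implies that Scheme (W) keeps the rate $n^{1/3}$ of Scheme (E), at linear cost, for a large class of L\'evy measures.

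Our aim is to prove this result simply. The proof in \cite{Pb} splits the error pathwise into eight families of terms, with two more for Scheme (W). They are estimated over eight lemmas, separately for fast and slow steps, with repeated use of the almost sure convergence theorem of \cite{Pa}. We replace all of this, including that theorem, by two observations.

The first is that, once the starting point is frozen, one step of any of the three schemes is a L\'evy increment plus an independent centered variable. Taylor's formula for the latter and Dynkin's formula for the former give an exact expression for the one-step error. Its remainder contains only bounded derivatives of $f$, so that dominated convergence suffices (Lemma \ref{step}). Applied to a truncation of $f^2$, the same formula gives the asymptotic variance (Lemma \ref{var}).

The second is that a limit theorem in law only requires averaging in $L^1$ (Proposition \ref{avg}). In $L^1$, the basic Lyapunov inequality controls the power $V^{p+a-1}$ of the Lyapunov function, instead of the power $V^{p/2+a-1}$ given by the almost sure theory. One envelope, $V^{1+a}$, then serves for every function to be averaged. All the weights that occur are reached by one summation by parts, whether or not they are summable. Thus no cases have to be distinguished before the final expansion (Theorem \ref{exp}) is divided by the rate.

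Several ingredients are borrowed. The plan of separating a martingale from a bias, and of averaging the bias with weights $\gamma_k^2$, is due to \cite{LP02}. The Lyapunov estimate is that of \cite{LP03} and \cite{Pa}, where the limit is also identified through Echeverr\'ia's theorem. The Taylor expansion of the contribution of the small jumps is in \cite{Pb}. Iterating Dynkin's formula is standard in weak error analysis (see \cite{TT}, and \cite{PT} for jumps). The closest later work is that of Pag\`es and Rey (\cite{PR}), who also argue with transition kernels. They prove an abstract central limit theorem, on top of an almost sure theory, under hypotheses on the weak order of the scheme. They mention \cite{Pb} among the results it can recover, and work out its application to Brownian diffusions. Let us also mention \cite{GHL} for concentration bounds with compound Poisson noise, and \cite{BM} for the weak error of the Gaussian replacement on a finite horizon.

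\medskip
\noindent We use the following notations.\\
$\bullet$ $C$ is a constant which may change from line to line and does not depend on $k$, $n$ or the space variables. $\|\cdot\|$ is the operator norm of a matrix.\\
$\bullet$ $D^jf(x)z^{\otimes j}=\sum\partial_{i_1}\cdots\partial_{i_j}f(x)z_{i_1}\cdots z_{i_j}$, and $\|D^jf\|_\infty$ is the largest supremum norm of these partial derivatives. On $\R^d$, $|D^jf(x)z^{\otimes j}|\le d^{j/2}\|D^jf\|_\infty|z|^j$.\\
$\bullet$ $R_n=o_{L^1}(t_n)$ means that $\E|R_n|/t_n\to0$, and $\Gamma_n^{(2)}=\sum_{k=1}^n\gamma_k^2$.\\
$\bullet$ $\cN(c,0)$ is the Dirac mass at $c$, and $1/\infty=0$.

\medskip
\noindent Section \ref{setting} describes the schemes and states the averaging property. The results are stated in Section \ref{main}. The expansion is proved in Section \ref{proof1}, and the rates are deduced from it in Section \ref{proof2}.

\section{Setting and background on convergence results}\label{setting}

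We consider the equation
\begin{equation}\label{sde}
dX_t=b(X_{t^-})dt+\sigma(X_{t^-})dW_t+\kappa(X_{t^-})dZ_t
\end{equation}
in $\R^d$, with continuous coefficients. Here $W$ is a Brownian motion in $\R^l$, and $Z$ is an independent, centered, purely discontinuous L\'evy process in $\R^l$ with L\'evy measure $\pi$. Freezing the coefficients at a point $x$ gives two translation invariant operators,
\begin{align*}
J^xg(z)&=\langle b(x),\nabla g(z)\rangle+\int\big(g(z+\kappa(x)y)-g(z)-\langle\nabla g(z),\kappa(x)y\rangle\big)\pi(dy),\\
S^xg(z)&=\tfrac12{\rm Tr}\big(\sigma^*(x)D^2g(z)\sigma(x)\big),
\end{align*}
and the generator of \eqref{sde} is $Ag(x)=(J^x+S^x)g(x)$.

\medskip
\noindent\textbf{Assumptions.} Everything assumed in this section is in force throughout the paper. Let $p>2$ and $0\le r<a\le1$. Let $V:\R^d\to(0,\infty)$ be a $\cC^2$ function tending to infinity at infinity, with $|\nabla V|\le C\sqrt V$ and $D^2V$ bounded. We assume
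\begin{align*}
&\mathbf{(H_p)}&&\textstyle\int_{|y|>1}|y|^{2p}\pi(dy)<\infty,\\
&\mathbf{(S_{a,r})}&&|b|^2\le CV^a,\qquad {\rm Tr}(\sigma\sigma^*)+\|\kappa\|^2\le CV^r,\\
&\mathbf{(R_a)}&&\langle\nabla V,b\rangle\le\bar\beta-\bar\alpha V^a\quad\text{for some }\bar\alpha>0,\ \bar\beta\in\R,
\end{align*}
and that \eqref{sde} has a unique invariant probability $\nu$. By an invariant probability we mean the marginal law of a stationary weak solution; this is the usual notion whenever \eqref{sde} is well posed. Note that $\inf V>0$ and that $\sqrt V$ is Lipschitz, so
\begin{equation}\label{V}
V(x+z)\le C\big(V(x)+|z|^2\big).
\end{equation}

\noindent\textbf{Discretization of the SDE.} Let $(\gamma_k)$ be positive and nonincreasing, with $\gamma_k\to0$ and $\Gamma_n\to\infty$. Let $(u_k)$ be nonnegative and nonincreasing, with $u_k\to0$. Write $(Z_{t,k})_{t\ge0}$ for the compensated sum of the jumps of $Z$ of norm greater than $u_k$. Starting from a deterministic $\bX_0$, set
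\[
\bX_k=\bX_{k-1}+\gamma_kb(\bX_{k-1})+\sqrt{\gamma_k}\,\sigma(\bX_{k-1})U_k+\kappa(\bX_{k-1})\big(\bar Z_k+\sqrt{\gamma_k}\,Q_k\Lambda_k\big),
\]
and define $\bnu_n$ by \eqref{emp}. The variables $U_k,\Lambda_k,\bar Z_k$ are all independent, and $\bar Z_k$ has the law of $Z_{\gamma_k,k}$. Each of the sequences $(U_k)$, $(\Lambda_k)$ is i.i.d.\ in $\R^l$, with mean zero, identity covariance, vanishing third moments and a finite moment of order $2p$. The table defines the three schemes and attaches an integer $s$ to each.
\[
\begin{array}{lll}
\text{Scheme (E):}&u_k=0,\ Q_k=0,&s=2;\\[2pt]
\text{Scheme (P):}&Q_k=0,&s=2;\\[2pt]
\text{Scheme (W):}&Q_kQ_k^*=\int_{|y|\le u_k}yy^*\pi(dy),\quad&s=3.
\end{array}
\]
For Scheme (W), one may also take $s=4$ if $\pi$ is \emph{quasi-symmetric near $0$}, that is, if $\int_{|y|\le u}y^{\otimes3}\pi(dy)=0$ for all small $u$. We set
\[
w_k=\int_{|y|\le u_k}|y|^s\pi(dy),\qquad \beta_n^{(s)}=\sum_{k=1}^n\gamma_kw_k .
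\]
The sequence $(w_k)$ is nonincreasing and tends to $0$, and $Q_k\to0$.

\medskip
\noindent\textbf{Classical tools.} We quote only the following general facts.

\smallskip
\noindent\textbf{(T1)} For $q\ge2$, $\E|Z_{t,k}|^q\le C_q\big(t\int|y|^q\pi(dy)+(t\int|y|^2\pi(dy))^{q/2}\big)$ (Kunita's inequality, \cite[Theorem 4.4.23]{Ap}). If $Y$ is a square integrable L\'evy process with generator $L$ and $g$ is $\cC^2$ with $D^2g$ bounded, then $\E g(x+Y_t)=g(x)+\int_0^t\E Lg(x+Y_\tau)d\tau$ (Dynkin's formula).

\smallskip
\noindent\textbf{(T2)} Let $M$ be a square integrable martingale with $M_0=0$. If $\langle M\rangle_n/\Gamma_n$ tends in probability to a constant $c$ and $\sum_{k\le n}\E|M_k-M_{k-1}|^p=o(\Gamma_n^{p/2})$, then $M_n/\sqrt{\Gamma_n}\law\cN(0,c)$ (\cite[Corollary 3.1]{HH}).

\smallskip
\noindent\textbf{(T3)} If a linear operator $A:\cC_c^\infty(\R^d)\to\cC_0(\R^d)$ satisfies the positive maximum principle, then every probability $\mu$ with $\mu(Ah)=0$ for all $h\in\cC_c^\infty$ is the marginal law of a stationary solution of the martingale problem for $A$ (Echeverr\'ia's theorem, \cite[Theorem 4.9.17]{EK}). For the generator of \eqref{sde}, whose coefficients have at most linear growth, solutions of the martingale problem are weak solutions of \eqref{sde} (\cite{Ku}).

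\smallskip
Our $A$ does map $\cC_c^\infty$ into $\cC_0$. Indeed $Ah$ is continuous, and if $h$ vanishes outside the ball of radius $R$, Markov's inequality gives $|Ah(x)|\le C\|\kappa(x)\|^2/(|x|-R)^2$ for $|x|>R$. This tends to $0$ at infinity by \eqref{V}, since $r<1$. Therefore
\begin{equation}\label{ident}
\text{a probability $\mu$ such that $\mu(Ah)=0$ for all $h\in\cC_c^\infty$ is equal to $\nu$.}
\end{equation}

\noindent\textbf{Averaging.} Set $\cV=V^{p+a-1}$. Since $p>2$, we have $V^{1+a}=o(\cV)$ at infinity. For Borel functions $g_k$, we write
\[
g_k\tend g\quad\text{if $g$ is continuous, $g_k\to g$ locally uniformly, and $|g_k|\le CV^{1+a}$.}
\]
The following proposition is proved in Subsection \ref{proofavg}.

\begin{prop}\label{avg}
(a) $\E V^p(\bX_n)\le C\Gamma_n$ and $\E\bnu_n(\cV)\le C$.\\
(b) We have $\nu(\cV)<\infty$. Let $g_k\tend g$, let $(c_k)$ be nonnegative and nonincreasing, and let $t_n\to\infty$ satisfy $\sum_{k\le n}c_k\gamma_k=O(t_n)$. Then
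\[
\sum_{k=1}^nc_k\gamma_k\,g_k(\bX_{k-1})=\nu(g)\sum_{k=1}^nc_k\gamma_k+o_{L^1}(t_n).
\]
\end{prop}

\section{Main results}\label{main}

We fix a function $f$ satisfying
\[
\mathbf{(C)}\qquad f\in\cC^4(\R^d),\qquad |f|\le CV,\qquad D^2f,\ D^3f,\ D^4f\ \text{are bounded.}
\]
The variance, the discretization bias and the bias due to the small jumps are described by
\begin{align*}
v(x)&=|\sigma^*\nabla f|^2(x)+\int\big(f(x+\kappa(x)y)-f(x)\big)^2\pi(dy),\\
\Phi(x)&=\tfrac12(J^x)^2f(x)+J^xS^xf(x)+\tfrac1{24}\E\big\{D^4f(x)(\sigma(x)U_1)^{\otimes4}\big\},\\
\psi(x,y)&=\tfrac1{s!}D^sf(x)(\kappa(x)y)^{\otimes s}.
\end{align*}
In the definition of $\Phi$, the operators are composed with the superscript $x$ held fixed. We set
\begin{gather*}
\hat\sigma_f^2=\nu(v),\qquad m=-\nu(\Phi),\qquad \bar m_s=\frac{d^{s/2}}{s!}\|D^sf\|_\infty\,\nu(\|\kappa\|^s),\\
B_n=\sum_{k=1}^n\gamma_k\int_{|y|\le u_k}\nu\big(\psi(\cdot,y)\big)\,\pi(dy).
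\end{gather*}
The proofs show that these quantities are finite. The sequence $(B_n)$ is deterministic, and clearly $|B_n|\le\bar m_s\beta_n^{(s)}$.

\begin{theorem}\label{exp}
For each of the three schemes, there are random variables $N_n\law\cN(0,\hat\sigma_f^2)$ such that
\begin{equation}\label{master}
\Gamma_n\bnu_n(Af)=\sqrt{\Gamma_n}\,N_n+m\,\Gamma_n^{(2)}+B_n+o_{L^1}\big(\sqrt{\Gamma_n}+\Gamma_n^{(2)}+\beta_n^{(s)}\big).
\end{equation}
\end{theorem}

The rate is found by comparing the three terms. As in \cite{Pb}, consider the conditions
\begin{align*}
&\mathbf{(A_s^1)}&&\beta_n^{(s)}/\Gamma_n^{(2)}\to\hat\alpha_s\in[0,\infty]\quad\text{and}\quad\beta_n^{(s)}/\sqrt{\Gamma_n}\to\hat\beta_s\in[0,\infty],\\
&\mathbf{(A_s^2)}&&w_k^{-1}\textstyle\int_{|y|\le u_k}y_{i_1}\cdots y_{i_s}\,\pi(dy)\ \text{ converges for all }i_1,\dots,i_s\in\{1,\dots,l\}.
\end{align*}
The next statement gathers Theorems 1 and 2 of \cite{Pb}.

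\begin{theorem}\label{rate}
Consider any of the three schemes, and assume $\mathbf{(A_s^1)}$.\\
(a) Suppose that $\hat\alpha_s=0$ or $\hat\beta_s=0$, as is always the case for Scheme (E). Then
\begin{align*}
\sqrt{\Gamma_n}\,\bnu_n(Af)&\law\cN(\hat\gamma m,\hat\sigma_f^2)&&\text{if }\ \Gamma_n^{(2)}/\sqrt{\Gamma_n}\to\hat\gamma\in[0,\infty),\\
\frac{\Gamma_n}{\Gamma_n^{(2)}}\,\bnu_n(Af)&\xrightarrow{\ \PP\ }m&&\text{if }\ \Gamma_n^{(2)}/\sqrt{\Gamma_n}\to\infty.
\end{align*}
(b) Suppose that $\hat\alpha_s,\hat\beta_s\in(0,\infty]$. Then $\big(\Gamma_n\bnu_n(Af)/\beta_n^{(s)}\big)_n$ is tight, and each of its limit laws has the form
\[
\cN\big(m/\hat\alpha_s-m_s,\ (\hat\sigma_f/\hat\beta_s)^2\big)\qquad\text{with }|m_s|\le\bar m_s .
\]
(c) If, in case (b), $\mathbf{(A_s^2)}$ also holds, then the whole sequence converges in law, and in probability when $\hat\beta_s=\infty$. The limit is given by
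\[
m_s=-\lim_{k\to\infty}\frac1{w_k}\int_{|y|\le u_k}\nu\big(\psi(\cdot,y)\big)\,\pi(dy).
\]
\end{theorem}

\begin{remark}
In \cite{Pb} it is further assumed that $2r<p/2+a-1$, that $\nabla f$ obeys a growth condition depending on $p,a,r$, and that $D^4f$ is Lipschitz. None of this is needed. In case (b), the limit laws are shown there to be quasi-subgaussian (their tails are dominated by those of $|G|+c$, for a centered Gaussian $G$ and a constant $c$), and bounded if $\hat\beta_s=\infty$. Both assertions are contained in (b). We do not address the supplementary Theorem 3 of \cite{Pb}, which concerns $p\le2$.
\end{remark}

The mean cost of the algorithm is linear when
\begin{equation}\label{cost}
\sup_k\gamma_k\,\pi(|y|>u_k)<\infty .
\end{equation}
The rates available under this constraint (Proposition 2 of \cite{Pb}) are as follows.

\begin{prop}\label{part}
Consider Scheme (P) or (W), with $\gamma_k=\gamma_1k^{-\zeta}$ and $u_k=\gamma_k^\rho$.\\
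(a) Suppose that $\int_{|y|\le1}|y|^q\pi(dy)<\infty$ for some $q\in[0,s/2]$. Take $\zeta=1/3$ and $q\le1/\rho\le s-q$. Then \eqref{cost} holds and
\[
n^{1/3}\bnu_n(Af)\law\cN\big(2\gamma_1m,\ 2\hat\sigma_f^2/(3\gamma_1)\big).
\]
(b) Suppose that, near $0$, $\pi$ has a density bounded by $C|y|^{-\alpha-l}$ with $\alpha\in(0,2)$. Let $\lambda=\frac13\wedge\frac{s-\alpha}{2s-\alpha}$, and take $\zeta=1-2\lambda$ and $\alpha\le1/\rho\le(s-\alpha)\vee\alpha$. Then \eqref{cost} holds and $(n^\lambda\bnu_n(Af))_n$ is tight.
\end{prop}

Thus the rate $n^{1/3}$ is kept by Scheme (P) when $q\le1$, by Scheme (W) when $q\le3/2$, and by Scheme (W) for every $\pi$ which is quasi-symmetric near $0$.

\begin{remark}
Our statements correct some misprints in the arXiv version of \cite{Pb}. If $I$ denotes the integral part of $J^x$, then, with the coefficients frozen at $x$,
\begin{align*}
\Phi={}&\tfrac12D^2f\,b^{\otimes2}+\tfrac12\E\{D^3f(b,\sigma U_1,\sigma U_1)\}+\tfrac1{24}\E\{D^4f(\sigma U_1)^{\otimes4}\}\\
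&+\tfrac12I^2f+\langle\nabla If,b\rangle+\tfrac12\E\{D^2(If)(\sigma U_1)^{\otimes2}\}.
\end{align*}
This is the function $\phi_1+\phi_2+\phi_3$ of \cite{Pb}, except that the second and last coefficients are printed there as $1/6$ and $1$. As a check, take Scheme (E) with $d=l=1$, $U_1$ Gaussian and $f(x)=e^{ix}$. One step of size $\gamma$ multiplies $f$, in mean, by $e^{\gamma\chi}$, where $\chi=ib-\sigma^2/2+\int(e^{i\kappa y}-1-i\kappa y)\pi(dy)$. Hence $\Phi=\chi^2f/2$, and both coefficients must be $1/2$.

The other corrections are minor. All jumps are compensated in $A$, because $Z$ is centered. In Theorem 2 there, one should read $p>2$, $\hat\beta_s=\infty$ for the convergence in probability, and $\|\kappa\|^3$ in $\bar m_3$; the formula in the remark that follows it gives $-m_s$. In Proposition 2 there, the endpoints of the intervals are interchanged and the limit is written for $\gamma_1=1$.
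\end{remark}

\section{Proof of Theorem \ref{exp}}\label{proof1}

We first study one step of the scheme and decompose $\bnu_n(Af)$. We then deduce the theorem from Proposition \ref{avg}, whose proof closes the section.

\subsection{One step of the scheme and decomposition of $\bnu_n(Af)$}\label{onestep}

Given $\bX_{k-1}=x$, the increment $\bX_k-\bX_{k-1}$ has the law of
\[
\Delta=Y_{\gamma_k}+\sqrt{\gamma_k}\,\xi,\qquad\text{where}\quad Y_t=t\,b(x)+\kappa(x)Z_{t,k},\quad \xi=\sigma(x)U_1+\kappa(x)Q_k\Lambda_1,
\]
with $Y$ and $\xi$ independent. We omit $k$ and $x$ from this notation, and we set $P_kg(x)=\E g(x+\Delta)$. By (T1) and $\mathbf{(S_{a,r})}$, for $2\le q\le2p$,
\begin{equation}\label{mom}
\E|\Delta|^q\le C\gamma_k\big(\gamma_kV^{aq/2}+V^{rq/2}\big)(x)\le C\gamma_kV^{aq/2}(x).
\end{equation}

\begin{lemma}\label{step}
If $f$ satisfies $\mathbf{(C)}$, there are functions $\Phi_k\tend\Phi$ and $\varepsilon_k\tend0$ such that
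\[
Af-\frac{P_kf-f}{\gamma_k}=e_k,\qquad\text{where}\quad e_k=-\gamma_k\Phi_k+\int_{|y|\le u_k}\psi(\cdot,y)\,\pi(dy)+w_k\varepsilon_k .
\]
In particular, $|e_k|\le C(\gamma_k+w_k)V^{1+a}$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_k$. The generator of the L\'evy process $Y$ is
\begin{equation}\label{Jk}
J_k^xg(z)=\langle b(x),\nabla g(z)\rangle+\int_{|y|>u_k}\int_0^1(1-\theta)D^2g(z+\theta\kappa(x)y)(\kappa(x)y)^{\otimes2}\,d\theta\,\pi(dy),
\end{equation}
and $J^x$ is given by the same formula with $u_k=0$. Set $S_k^xg(z)=\frac12\E\{D^2g(z)\xi^{\otimes2}\}$. The first and third moments of $\xi$ vanish, so Taylor's formula at $x+Y_\gamma$ gives
\[
P_kf(x)=\E f(x+Y_\gamma)+\gamma\,\E S_k^xf(x+Y_\gamma)+\gamma^2R_k(x),
\]
where
\[
R_k(x)=\int_0^1\frac{(1-\theta)^3}6\,\E\big\{D^4f(x+Y_\gamma+\theta\sqrt\gamma\,\xi)\,\xi^{\otimes4}\big\}\,d\theta .
\]
Both operators commute with differentiation in $z$. Hence $J_k^xf$ and $S_k^xf$ are, like $f$, of class $\cC^2$ with bounded second derivatives. We apply Dynkin's formula twice to the first term and once to the second, and obtain the identity
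\begin{align}
P_kf(x)&=f(x)+\gamma\,(J_k^x+S_k^x)f(x)+\gamma^2\Phi_k(x),\label{exact}\\
\Phi_k(x)&=\int_0^1\E\Big\{\big((1-\theta)(J_k^x)^2f+J_k^xS_k^xf\big)(x+Y_{\theta\gamma})\Big\}\,d\theta+R_k(x).\notag
\end{align}

Let us check that $\Phi_k\tend\Phi$. Every term of $J_k^x$ and $S_k^x$ takes one or two derivatives. So, by \eqref{Jk}, $(J_k^x)^2f$ and $J_k^xS_k^xf$ are finite sums of integrals of the bounded continuous functions $D^2f,D^3f,D^4f$, and
\[
|\Phi_k|\le C\big(|b|+\|\sigma\|^2+\|\kappa\|^2\big)^2\le CV^{2a}\le CV^{1+a}.
\]
Recall that $|y|^2\pi(dy)$ is a finite measure, that $u_k\to0$ and that $Q_k\to0$. By dominated convergence, $\Phi$ is continuous and, whenever $x_k\to x$ and $z_k\to x$,
\[
(J_k^{x_k})^2f(z_k)\to(J^x)^2f(x),\qquad J_k^{x_k}S_k^{x_k}f(z_k)\to J^xS^xf(x).
\]
When the starting point is $x_k$, we have $Y_{\theta\gamma_k}\to0$ in $L^2$ and $\xi\to\sigma(x)U_1$ in $L^4$. Thus the integrands in $\Phi_k(x_k)$ converge in probability, and they are bounded by $C(1+|U_1|^4+|\Lambda_1|^4)$. It follows that $\Phi_k(x_k)\to\Phi(x)$ for every sequence $x_k\to x$, which is local uniform convergence.

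It remains to compare the term of order $\gamma$ in \eqref{exact} with $Af$. By the definition of $Q_k$,
\[
Af(x)-(J_k^x+S_k^x)f(x)=\int_{|y|\le u_k}\Big(f(x+\kappa(x)y)-\sum_{j=0}^{s-1}\frac1{j!}D^jf(x)(\kappa(x)y)^{\otimes j}\Big)\pi(dy).
\]
(When $s=4$, the term $j=3$ may be inserted because its integral vanishes for all large $k$. For the finitely many other $k$ this integral is $O(V^{3r/2})$, and we absorb it into $\gamma_k\Phi_k$, which preserves $\Phi_k\tend\Phi$.) By Taylor's formula, the right-hand side equals $\int_{|y|\le u_k}\psi(x,y)\pi(dy)+w_k\varepsilon_k(x)$, with
\[
|\varepsilon_k(x)|\le C\|\kappa(x)\|^s\sup_{|z|\le\|\kappa(x)\|u_k}|D^sf(x+z)-D^sf(x)|.
\]
Since $D^sf$ is bounded and continuous and $\|\kappa\|^s\le CV^{1+a}$, we get $\varepsilon_k\tend0$ and the bound on $e_k$.
\end{proof}

\begin{lemma}\label{var}
If $f$ satisfies $\mathbf{(C)}$, then
\[
\E|f(x+\Delta)-P_kf(x)|^p\le C\gamma_k\cV(x)\qquad\text{and}\qquad v_k:=\frac{P_k(f^2)-(P_kf)^2}{\gamma_k}\tend v .
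\]
\end{lemma}

\begin{proof}
For $|z|=\sqrt{V(x)}$, Taylor's formula and \eqref{V} give
\[
|\langle\nabla f(x),z\rangle|\le|f(x+z)|+|f(x)|+C|z|^2\le CV(x).
\]
Hence $|\nabla f|\le C\sqrt V$, and $|f(x+\Delta)-f(x)|\le C(\sqrt{V(x)}|\Delta|+|\Delta|^2)$. By \eqref{mom},
\[
\E|f(x+\Delta)-P_kf(x)|^q\le2^q\,\E|f(x+\Delta)-f(x)|^q\le C\gamma_kV^{(1+a)q/2}(x),\qquad 2\le q\le p.
\]
For $q=p$ this gives the first claim, because $(1+a)p/2\le p+a-1$. For $q=2$ it gives $v_k\le CV^{1+a}$.

Set $A_kg=(P_kg-g)/\gamma_k$. By Lemma \ref{step}, $A_kg\to Ag$ locally uniformly for every $g$ satisfying $\mathbf{(C)}$. This extends to $g=f^2$. Indeed, let $R,K\ge1$, and use a smooth cutoff to write $f^2=g_0+h$, where $g_0\in\cC_c^4$, $0\le h\le f^2$, and $h$ vanishes on the ball of radius $R+K$. For $|x|\le R$, \eqref{V} gives
\[
h(x+z)\le C_R|z|^4\mathbf 1_{\{|z|>K\}}\le C_RK^{4-2p}|z|^{2p}.
\]
So $|A_kh(x)|+|Ah(x)|\le C_RK^{4-2p}$, by \eqref{mom} and $\mathbf{(H_p)}$, and it suffices to let $k\to\infty$ and then $K\to\infty$. Consequently, locally uniformly,
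\[
v_k=A_k(f^2)-2fA_kf-\gamma_k(A_kf)^2\longrightarrow A(f^2)-2fAf=v .
\]
Finally, $v$ is continuous by dominated convergence.
\end{proof}

Let $M_n=\sum_{k=1}^n\big(f(\bX_k)-P_kf(\bX_{k-1})\big)$. Each $\bX_k$ is in $L^{2p}$ by \eqref{V} and \eqref{mom}, so $M$ is a square integrable martingale. Summing the identity of Lemma \ref{step}, we obtain
\begin{equation}\label{dec}
\Gamma_n\bnu_n(Af)=f(\bX_n)-f(\bX_0)-M_n+\sum_{k=1}^n\gamma_ke_k(\bX_{k-1}),\qquad\langle M\rangle_n=\sum_{k=1}^n\gamma_kv_k(\bX_{k-1}).
\end{equation}

\subsection{Synthesis and proof of Theorem \ref{exp}}

We take the terms of \eqref{dec} in order. By Proposition \ref{avg}(a) and Jensen's inequality,
\[
\E|f(\bX_n)-f(\bX_0)|\le C\Gamma_n^{1/p}=o(\sqrt{\Gamma_n}).
\]
By Lemma \ref{var} and Proposition \ref{avg}, with $c_k=1$, we have $\langle M\rangle_n/\Gamma_n\to\hat\sigma_f^2$ in $L^1$, and
\[
\sum_{k=1}^n\E|M_k-M_{k-1}|^p\le C\Gamma_n\,\E\bnu_n(\cV)=o(\Gamma_n^{p/2}).
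\]
By (T2), $N_n:=-M_n/\sqrt{\Gamma_n}\law\cN(0,\hat\sigma_f^2)$.

Finally, we apply Proposition \ref{avg}(b), with $t_n=\sqrt{\Gamma_n}+\Gamma_n^{(2)}+\beta_n^{(s)}$, to the three parts of $e_k$. Up to $o_{L^1}(t_n)$, the part $-\gamma_k\Phi_k$ contributes $m\Gamma_n^{(2)}$ (take $c_k=\gamma_k$), and the part $w_k\varepsilon_k$ contributes $0$ (take $c_k=w_k$). For the remaining part, split the monomials in $y$ into positive and negative parts. Then $\psi(x,y)$ is a finite sum of products $g(x)\varphi(y)$, with $g$ continuous, $|g|\le CV^{1+a}$ and $0\le\varphi(y)\le|y|^s$. The sequence $c_k=\int_{|y|\le u_k}\varphi\,d\pi$ is nonincreasing and $c_k\le w_k$, so this part contributes $B_n$. This proves \eqref{master}.\qed

\subsection{Proof of Proposition \ref{avg}}\label{proofavg}

This proof relies on Subsection \ref{onestep}, where the proposition was not used.

\medskip
\noindent(a) We have $\|D^2(V^p)\|\le CV^{p-1}$ and $\E\Delta=\gamma_kb(x)$. Taylor's formula and \eqref{V}, followed by $\mathbf{(R_a)}$ and \eqref{mom}, give
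\begin{align*}
P_kV^p-V^p&\le p\gamma_kV^{p-1}\langle\nabla V,b\rangle+C\big(V^{p-1}\E|\Delta|^2+\E|\Delta|^{2p}\big)\\
&\le\gamma_kV^{p-1}\big(p\bar\beta-p\bar\alpha V^a+C\gamma_kV^a+CV^r\big).
\end{align*}
Here we used $ap\le p-1+a$ and $rp\le p-1+r$. Since $0\le r<a$ and $\gamma_k\to0$, the right-hand side is at most $\gamma_k(C-\bar\alpha\cV)$ for all large $k$. Each $\E V^p(\bX_k)$ is finite, so taking expectations at $\bX_{k-1}$ and summing yields
\[
\E V^p(\bX_n)+\bar\alpha\,\Gamma_n\,\E\bnu_n(\cV)\le C\Gamma_n .
\]

\noindent(b) \emph{Step 1: bounded functions.} Let $h\in\cC_c^\infty$ and write \eqref{dec} with $f=h$. The term $h(\bX_n)-h(\bX_0)$ is bounded. By (a) and Lemma \ref{var}, $\E M_n^2\le C\Gamma_n$. By (a) and Lemma \ref{step}, the last sum is $o_{L^1}(\Gamma_n)$, since $\gamma_k+w_k\to0$. Hence $\bnu_n(Ah)\to0$ in $L^1$.

Now let $g$ be bounded and continuous, and let $\delta,R>0$. The set of probabilities
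\[
\mathcal K=\{\mu:\ \mu(\cV)\le R,\ |\mu(g)-\nu(g)|\ge\delta\}
\]
is tight and weakly closed, hence compact, and it does not contain $\nu$. By \eqref{ident}, it is covered by the open sets $\{\mu:\mu(Ah)>1\}$, $h\in\cC_c^\infty$. If $h_1,\dots,h_j$ give a finite subcover, then
\[
\PP\big(|\bnu_n(g)-\nu(g)|\ge\delta\big)\le\PP\big(\bnu_n(\cV)>R\big)+\sum_{i=1}^j\PP\big(\bnu_n(Ah_i)>1\big)\le\frac CR+o(1).
\]
As $R$ is arbitrary, $\bnu_n(g)\to\nu(g)$ in probability, and therefore in $L^1$. Taking $g=\cV\wedge N$ and letting $N\to\infty$, we deduce from (a) that $\nu(\cV)<\infty$.

\smallskip
\noindent\emph{Step 2: the case $c_k=1$.} Let $g_k\tend g$ and $T_n=\sum_{k\le n}\gamma_k\big(g_k(\bX_{k-1})-\nu(g)\big)$. Let $\delta>0$. Since $V^{1+a}=o(\cV)$, truncating $g$ at a high level gives a bounded continuous $\tilde g$ such that $|g-\tilde g|\le\delta\cV$, and $|g_k-\tilde g|\le2\delta\cV$ for all large $k$. Step 1 for $\tilde g$ and (a) give $\limsup\E|T_n|/\Gamma_n\le C\delta$, with $C$ independent of $\delta$. So $T_n=o_{L^1}(\Gamma_n)$.

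\smallskip
\noindent\emph{Step 3: general weights.} By Step 2, for every $\delta>0$ there is $C_\delta$ such that $\E|T_k|\le\delta\Gamma_k+C_\delta$ for all $k$. Summation by parts gives
\[
\E\Big|\sum_{k=1}^nc_k(T_k-T_{k-1})\Big|\le c_n\E|T_n|+\sum_{k=1}^{n-1}(c_k-c_{k+1})\E|T_k|\le\delta\sum_{k=1}^nc_k\gamma_k+C_\delta c_1 .
\]
Divide by $t_n$, let $n\to\infty$, and then let $\delta\to0$.\qed

\section{Proof of Theorem \ref{rate} and Proposition \ref{part}}\label{proof2}

\begin{proof}[Proof of Theorem \ref{rate}]
(a) Here $\beta_n^{(s)}=o(\sqrt{\Gamma_n}+\Gamma_n^{(2)})$, so \eqref{master} becomes
\[
\Gamma_n\bnu_n(Af)=\sqrt{\Gamma_n}\,N_n+m\Gamma_n^{(2)}+o_{L^1}\big(\sqrt{\Gamma_n}+\Gamma_n^{(2)}\big).
\]
It suffices to divide by $\sqrt{\Gamma_n}$ or by $\Gamma_n^{(2)}$.

(b) Here $\sqrt{\Gamma_n}+\Gamma_n^{(2)}=O(\beta_n^{(s)})$, so \eqref{master} gives
\[
\frac{\Gamma_n}{\beta_n^{(s)}}\bnu_n(Af)-\Big(\frac{N_n}{\hat\beta_s}+\frac m{\hat\alpha_s}+\frac{B_n}{\beta_n^{(s)}}\Big)\xrightarrow{\ \PP\ }0 .
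\]
The numbers $B_n/\beta_n^{(s)}$ lie in $[-\bar m_s,\bar m_s]$. This proves tightness, and passing to a subsequence along which they converge identifies the limit laws.

(c) The function $y\mapsto\nu(\psi(\cdot,y))$ is a homogeneous polynomial of degree $s$, so the limit defining $m_s$ exists by $\mathbf{(A_s^2)}$. Since $\beta_n^{(s)}\to\infty$, Ces\`aro's lemma with weights $\gamma_kw_k$ gives $B_n/\beta_n^{(s)}\to-m_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{part}]
(a) We have $\pi(|y|>u_k)=O(u_k^{-q})$ and $\rho q\le1$, which gives \eqref{cost}. Since $\rho(s-q)\ge1$,
\[
w_k\le u_k^{s-q}\int_{|y|\le u_k}|y|^q\pi(dy)=o(\gamma_k).
\]
Moreover $\Gamma_n\sim\frac32\gamma_1n^{2/3}$ and $\Gamma_n^{(2)}\sim3\gamma_1^2n^{1/3}$. So $\hat\alpha_s=\hat\beta_s=0$, and Theorem \ref{rate}(a) applies with $\hat\gamma=\sqrt{6\gamma_1^3}$.

(b) We have $\pi(|y|>u_k)=O(u_k^{-\alpha})$ and $\rho\alpha\le1$, which gives \eqref{cost}. Also $w_k=O(u_k^{s-\alpha})$ and
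\[
\zeta\rho(s-\alpha)\ge\zeta\Big(1\wedge\frac{s-\alpha}\alpha\Big)=\lambda .
\]
Hence $\gamma_k+w_k=O(k^{-\lambda})$, and $\sqrt{\Gamma_n}+\Gamma_n^{(2)}+\beta_n^{(s)}=O(n^\lambda)$. Since $\Gamma_n$ is of exact order $n^{2\lambda}$, the claim follows from \eqref{master}.
\end{proof}

\end{document}
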